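\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\mathbin{\natural}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The stable cohomology of $\I(N_g)$]
{The stable rational cohomology of the Torelli group of a non-orientable closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Torelli group $\I(N_g)$ of the non-orientable closed surface of genus $g$ is the kernel of the action of the mapping class group on $H_1(N_g;\Z)$. Hirose and Kobayashi found normal generators for it. We determine the ring $H^*(\I(N_g);\Q)$, together with the action of the mapping class group, in a range of degrees tending to infinity with $g$. It is a polynomial ring, with one generator in each of the degrees $4,8,12,\dots$, over an explicit quotient of the cohomology of the Torelli group of the orientation double cover.
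\end{abstract}

\maketitle

\section{Introduction}

Let $N_g$ be the connected sum of $g$ real projective planes, and let $N_g^b$ be $N_g$ with $b$ open disks removed. The {\it mapping class group} $\M(F)$ of a compact surface $F$ consists of the isotopy classes of diffeomorphisms fixing $\partial F$ pointwise. The {\it Torelli group} $\I(N_g)$ is the kernel of the action of $\M(N_g)$ on $H_1(N_g;\Z)$. By McCarthy--Pinkall \cite{mp} and Gadgil--Pancholi \cite{gp}, the image of this action is the group $Q_g$ of all automorphisms preserving the mod $2$ intersection form. Homology and cohomology have rational coefficients unless others are indicated.

For orientable surfaces, Johnson \cite{j} computed the first homology of the Torelli group. Kupers and Randal-Williams \cite{krw,rw2} computed the algebraic part of its stable cohomology ring, assuming finite dimensionality. Gaifullin \cite{ga} then proved finite dimensionality and algebraicity, which completed the computation.

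For non-orientable surfaces, Wahl \cite{w} showed that $H^*(\M(N_g))$ is stably a polynomial ring on classes $\zeta_i$ of degree $4i$. Hirose and Sato \cite{hs} computed the abelianization of the level $2$ subgroup. Hirose and Kobayashi \cite{hk} showed that $\I(N_g)$ is generated by twists about separating curves ({\it BSCC maps}) and by bounding pair maps, and Kobayashi \cite{k} treated surfaces with boundary. These generating sets are infinite. It is asked in \cite{hk} whether $\I(N_g)$ is finitely generated, and whether one of the two kinds of generators suffices. The first invariant which bears on these questions is $H^1(\I(N_g))$. In this paper we compute the whole stable cohomology ring.

Let $p:\Sigma\to N_g$ be the orientation double cover. It has genus $n=g-1$, and its deck transformation $\iota$ reverses the orientation. Put $H=H^1(\Sigma)$, with the cup product form $\la\ ,\ \ra$. The eigenspaces $H_+=H^1(N_g)$ and $H_-$ of $\iota$ are dual Lagrangians, and $Q_g$ acts on $H$ through $GL(H_+)=GL_n$. Choose bases $\alpha_i\in H_+$ and $\beta_i\in H_-$ with $\la\alpha_i,\beta_j\ra=\delta_{ij}$, and put $\omega=\frac1n\sum_i\alpha_i\beta_i$ in the exterior algebra $\bigwedge H$.

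We define $\A_g$ to be the graded-commutative $\Q$-algebra generated by symbols $\kappa(X)$ of degree $r-2$, depending linearly on $X\in\bigwedge^rH$ for $r\geq0$, subject to the following relations for $v,w\in H$ and $X,Y\in\bigwedge H$.
\begin{enumerate}
\item[(R1)] $\kappa(1)=\kappa(v)=\kappa(\omega v)=0$ and $\kappa(vw)=\la v,w\ra$.
\item[(R2)] $\kappa(\iota X)=-\kappa(X)$.
\item[(R3)] $\kappa(XY)=\kappa(X\omega)\kappa(Y)+\kappa(X)\kappa(\omega Y)+\sum_i\bigl(\kappa(X\beta_i)\kappa(\alpha_iY)-\kappa(X\alpha_i)\kappa(\beta_iY)\bigr)$.
\end{enumerate}
Integration along the fibre gives a $Q_g$-equivariant homomorphism $\A_g\to H^*(\I(N_g))$ (see Section~\ref{basic}). We prove the following.

\begin{thm}\label{main}
Fix $k$, and let $g$ be sufficiently large. There are $Q_g$-invariant classes $\eta_i\in H^{4i}(\I(N_g))$ such that
$$\A_g\otimes\Q[\eta_1,\eta_2,\dots]\longrightarrow H^*(\I(N_g);\Q)$$
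is an isomorphism of algebras and of $Q_g$-modules in degrees at most $k$.
\end{thm}

The classes $\eta_i$ are secondary classes, which come from the vanishing of the Borel classes of $GL_n(\Z)$ on $\M(N_g)$. The orientable Torelli group has no such additional generators.

\begin{cor}\label{cor1}
The following hold in degrees at most $k$, for sufficiently large $g$.
\begin{enumerate}
\item Lifting to $\Sigma$ induces a map $H^*(\I(\Sigma))\to H^*(\I(N_g))$. Its image is $\A_g$, and its kernel is the ideal generated by the $\iota$-anti-invariant classes.
\item The subalgebra generated by $H^1(\I(N_g))$ is $\A_g$. It is everything in degrees at most $3$, and has codimension one in degree $4$.
\item $H^*(\I(N_g))^{Q_g}=\Q[\zeta_1,\zeta_2,\dots,\eta_1,\eta_2,\dots]$.
\item The BSCC maps generate a subgroup of infinite index in $\I(N_g)$.
\end{enumerate}
\end{cor}

The theorem also gives the irreducible decomposition. For partitions $\lambda$ and $\mu$, let $V_{\lambda,\mu}$ be the representation of $GL(H_+)$ with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$. Let $A$ and $B$ be vector spaces of large dimension. Let $\mathcal F$ be the free graded-commutative algebra on the $\eta_i$ and on one copy of $\bigwedge^sA\otimes\bigwedge^tB$ in degree $2a+s+t-2$, for each triple $(a,s,t)\neq(1,1,0)$ of non-negative integers such that this degree is positive and $a+t$ is odd.

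\begin{cor}\label{cor2}
For sufficiently large $g$, the space $H^k(\I(N_g))$ is a direct sum of representations $V_{\lambda,\mu}$. The multiplicity of $V_{\lambda,\mu}$ equals that of the Schur module $S_\lambda A\otimes S_\mu B$ in $\mathcal F^k$. In particular,
\begin{align*}
H^1(\I(N_g))={}&V_{1^2,1}\oplus V_{0,1^3},\\
H^2(\I(N_g))={}&V_{21^2,2}\oplus V_{2^2,1^2}\oplus V_{1^4,1^2}\oplus V_{1^2,1^4}\oplus V_{1^2,21^2}\oplus V_{0,2^21^2}\\
&\oplus V_{0,1^6}\oplus V_{1^3,1}\oplus V_{1,1^3}\oplus V_{1^2,0}\oplus V_{0,1^2}.
\end{align*}
\end{cor}

We give no explicit bound for $g$ in terms of $k$. Our arguments are rational, and they do not decide whether $\I(N_g)$ is finitely generated.

The proof of Theorem~\ref{main} has two parts. The first part shows that $H^k(\I(N_g))$ is contained in a finite sum of tensor powers of $H$ whose exponents are bounded independently of $g$. The plan of proving unipotence and then using bounded generation is taken from Gaifullin \cite{ga}. He obtains unipotence from the complex of homologous curves, which we do not use. We show instead that it is enough to treat homology classes supported away from many handles. We then push the feet of these handles around the surface and apply a Heisenberg relation. The device of finding suitable handles inside larger ones comes from Putman \cite{pu}.

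The second part follows the method of \cite{krw,rw2}, which combines Borel's theorem with invariant theory. Relation (R3) is the contraction formula of Kawazumi--Morita \cite{km}, in the form given in \cite{rw2}. The cohomology of fibre powers is computed as in Looijenga \cite{lo}. Classes analogous to the $\eta_i$ occur in the conditional descriptions of the stable cohomology of $IA_n$ by Habiro--Katada \cite{hka} and Lindell \cite{lin}.

The paper is organized as follows. Section~\ref{basic} describes some elements of $Q_g$ and constructs the classes $\kappa(X)$. Section~\ref{prelim} contains what we need about representations, arcs and the stable cohomology of $\M(N_g)$. The two parts of the proof occupy Sections~\ref{action} and~\ref{proof}. Two auxiliary statements are proved in Appendix~\ref{app}. Throughout, ``$g$ is large'' means that $g$ exceeds a bound depending only on the integers fixed beforehand.

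\section{Basics on the orientation double cover}\label{basic}

\subsection{Elements of $Q_g$}\

The group $\M(N_g)$ acts on $\Sigma$ by orientation-preserving lifts. The homomorphism $Q_g\to GL_n(\Z)$ has finite kernel. A finite index subgroup of $Q_g$ maps isomorphically onto the level $2$ congruence subgroup of $GL_n(\Z)$ (see \cite{mp} and \cite[Section~3.2]{hk}). Let $Q_g^+$ be the subgroup of determinant $1$. Dehn twists generate a subgroup of index $2$ in $\M(N_g)$ \cite{l}, so their images generate $Q_g^+$.

Put $\Lambda=H_1(\Sigma;\Z)$, and let $p^!:H_1(N_g;\Z)\to\Lambda$ be the transfer. For $v\in\Lambda$ we define
$$y_v=p_*v\in H_1(N_g;\Z),\qquad x_v=\la v,p^!(\,\cdot\,)\ra\in H^1(N_g;\Z).$$
Then $x_v(y_w)=\la v,w+\iota w\ra$, and the pair $(x_v,y_v)$ determines $v$. Modulo $2$, the class $x_v$ is intersection with $y_v$. We write $x\otimes y$ for the endomorphism $z\mapsto x(z)y$ of $H_1(N_g;\Z)$. A Dehn twist about a two-sided curve with lift $v$ acts as $1\pm x_v\otimes y_v$.

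Put $\nu(v,w)=x_v\otimes y_w+x_w\otimes y_v$. We call $(v,w)$ an {\it isotropic pair} if $v,w,\iota v,\iota w$ span an isotropic subgroup of $\Lambda$. For such a pair $\nu(v,w)^2=0$, and
$$u(v,w)=1+\nu(v,w)$$
preserves the mod $2$ intersection form. Hence $u(v,w)\in Q_g$.

Let $S=N_g^1$, and let $\J(S)$ be the kernel of the surjection $\M(S)\to Q_g$. A {\it splitting of genus $h$} is a boundary connected sum decomposition $S=R\bs P$ with $P$ orientable of genus $h$. Let $\bar R$ be $R$ capped with a disk, and let $\Lambda_R$ be the integral first homology of its double cover. After choosing a lift of $P$, we have
$$H_1(N_g;\Z)=H_1(\bar R;\Z)\oplus H_1(P;\Z),\quad \Lambda=\Lambda_R\oplus H_1(P;\Z)\oplus\iota H_1(P;\Z).$$
In particular $\J(S)\cap\M(R)=\J(R)$.

Let $a,b\in H_1(P;\Z)$ satisfy $\la a,b\ra=1$, and let $(v,w)$ be an isotropic pair in $\Lambda_R$. Then $\nu(a,v)\nu(b,w)=x_w\otimes y_v$ and $\nu(b,w)\nu(a,v)=-x_v\otimes y_w$. The element $u(v,w)$ commutes with $u(a,v)$ and $u(b,w)$, and we obtain
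\begin{align}
u(a,v)\,u(b,w)&=u(v,w)\,u(b,w)\,u(a,v),\label{heis}\\
u(a,v)\,u(b,v)&=u(a+b,v)\,(1+x_v\otimes y_v).\label{twist}
\end{align}

\begin{lem}\label{gen}
Let $g\geq7$. The elements $u(v,w)$ generate $Q_g^+$. Every element of $Q_g$ whose image in $GL_n(\Z)$ is a transvection has a positive power of the form $u(v,w)$.
\end{lem}

\begin{proof}
Every two-sided curve is disjoint from a one-holed torus, so the first assertion follows from (\ref{twist}). Let $x\in H^1(N_g;\Z)$ and $y\in H_1(N_g;\Z)$ satisfy $x(y)=0$. Take $w=p^!y$, and take $v$ with $\la v,\cdot\,\ra=2p^*x$. Then $(v,w)$ is isotropic, $x_v=4x$, $y_w=2y$ and $x_w=0$. Hence $u(v,w)=(1+x\otimes y)^8$. Since $Q_g\to GL_n(\Z)$ has finite kernel, the second assertion follows.
\end{proof}

\subsection{The classes $\kappa(X)$}\

Let $\pi:E\to B\M(N_g)$ be the fibrewise orientation double cover of the universal $N_g$-bundle. It is an oriented $\Sigma$-bundle on which $\iota$ acts. Let $e$ be the Euler class of its vertical tangent bundle, and put $\chi=2-2n\neq0$. We have $\iota^*e=-e$ and $\pi_!\iota^*=-\pi_!$. Therefore $\pi_!(e^2)=0$.

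Let $E_\I$ be the pullback of $E$ to $B\I(N_g)$. Since $\pi_!(e)=\chi$, the map $\pi^*$ is injective. Hence each $v\in H$ extends to a class $\hat v\in H^1(E_\I)$, and the condition $\pi_!(e\hat v)=0$ makes this extension unique. We extend $v\mapsto\hat v$ to an algebra map on $\bigwedge H$.

By the Leray--Hirsch theorem, the classes $1,\hat\alpha_i,\hat\beta_i,e/\chi$ form a basis of $H^*(E_\I)$ over $H^*(\I(N_g))$. On this basis the pairing $\pi_!(\xi\xi')$ takes the same values as it does on the fibre. Thus every $\xi\in H^*(E_\I)$ satisfies
\begin{equation}\label{expand}
\xi=\pi_!(\xi e/\chi)+\pi_!(\xi)\,e/\chi+\sum_i\bigl(\pi_!(\xi\hat\beta_i)\hat\alpha_i-\pi_!(\xi\hat\alpha_i)\hat\beta_i\bigr).
\end{equation}
Equivalently, the class of the diagonal in the fibre square of $E_\I$ is
\begin{equation}\label{diag}
(e\times1+1\times e)/\chi+\sum_i(\hat\beta_i\times\hat\alpha_i-\hat\alpha_i\times\hat\beta_i).
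\end{equation}
This class restricts to $e$ on the diagonal, which gives $\hat\omega=e/\chi$.

Now put $\kappa(X)=\pi_!(\hat X)$. Relation (R1) holds by construction, and (R2) follows from $\pi_!\iota^*=-\pi_!$. To get (R3), take $\xi=\hat X$ in (\ref{expand}), multiply by $\hat Y$ and apply $\pi_!$. This defines the map $\A_g\to H^*(\I(N_g))$.

\section{Preliminaries}\label{prelim}

\subsection{On representations of $Q_g$}\

The Zariski closure of the image of $Q_g$ is the group $SL_n^\pm$ of matrices of determinant $\pm1$. We call a $Q_g$-module {\it algebraic} if it is finite dimensional and comes from a rational representation of $SL_n^\pm$. Such modules are semisimple. An irreducible one is the restriction of a representation of $GL_n$ whose highest weight $\lambda_1\geq\dots\geq\lambda_n$ is unique up to adding an even constant. Its {\it size} is the minimum of $\sum_i|\lambda_i-c|$ over even integers $c$. This is the least $r$ such that it occurs in $H^{\otimes r}$. The size of an algebraic module is the largest size of an irreducible summand.

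An element $f$ is {\it unipotent on} a vector $m$ if a power of $f-1$ kills $m$. It is {\it locally unipotent} if it is unipotent on every vector. The symplectic counterpart of the next lemma is in \cite{ga}.

\begin{lem}\label{alg}
Let $g\geq7$. A finitely generated $\Q[Q_g]$-module on which all $u(v,w)$ are locally unipotent is algebraic.
\end{lem}

\begin{proof}
Restrict the module to the level $2$ subgroup of $SL_n(\Z)$, and induce it to $SL_n(\Z)$. The result is finitely generated, and elementary matrices act on it locally finitely by Lemma~\ref{gen}. By Carter--Keller \cite{ck}, $SL_n(\Z)$ is a product of finitely many cyclic groups generated by elementary matrices. Hence the module is finite dimensional.

Denote it by $\rho$. By \cite[Theorem~16.2]{bms}, $\rho$ agrees on a finite index subgroup with a rational representation $\rho'$ of $SL_n$. By Zariski density, $\rho(q)\rho'(\gamma)\rho(q)^{-1}=\rho'(q\gamma q^{-1})$ for all $q\in Q_g$ and $\gamma\in SL_n$. Hence $\sigma(q)=\rho'(q)^{-1}\rho(q)$ defines a representation of $Q_g^+$ which has finite image and commutes with $\rho'$. Each $\sigma(u(v,w))$ is a product of two commuting unipotent matrices and has finite order, so it is trivial. By Lemma~\ref{gen}, $\rho=\rho'$ on $Q_g^+$. The conjugation formula now shows that $\rho$ extends to $SL_n^\pm$.
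\end{proof}

We use Borel's theorem in the following form.

\begin{thm}[\cite{b1,b2}]\label{borel}
Fix $K$ and $r$, and let $g$ be large. In degrees at most $K$, the ring $H^*(Q_g)$ is an exterior algebra on classes of degrees $5,9,13,\dots$, and $H^*(Q_g;V)=0$ for every non-trivial irreducible algebraic module $V$ of size at most $r$.
\end{thm}

\subsection{On a complex of one-sided arcs}\

Let $F$ be a connected non-orientable compact surface, and fix an interval $J\subset\partial F$. We consider arcs with both ends in $J$, up to isotopies keeping the ends in $J$. An arc is {\it one-sided} if closing it up along $J$ gives a one-sided curve. Let $X_0(F)$ be the complex whose simplices are the systems of disjoint one-sided arcs with connected non-orientable complement. A system is {\it nested} if, for some numbering of its arcs, the ends appear along $J$ in the order $0,1,\dots,j,j,\dots,1,0$. Let $X(F)$ be the subcomplex of nested systems.

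Wahl \cite[Section~3]{w} proved that, for each $k$, the complex $X_0(F)$ is $k$-connected when the genus of $F$ is large. The same is then true of $X(F)$ (compare \cite[Appendix~A]{rw1}). We include this deduction as Lemma~\ref{nested}.

\begin{lem}\label{colour}
Fix $k$ and $\ell$, and let the genus of $F$ be large. There is a $(k-1)$-acyclic simplicial $\M(F)$-complex $\mathcal K$ with the following properties.
\begin{enumerate}
\item The vertices are invariantly coloured by $0,\dots,k$, and adjacent vertices have different colours.
\item To each vertex $\tau$ a nested system $A_\tau$ of $\ell$ arcs is assigned equivariantly.
\item For each simplex of $\mathcal K$, the systems assigned to its vertices have no arc in common. Together they form a simplex of $X(F)$, in which smaller colours lie further outside.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_j\subset X(F)^j$ be the union of the cells $\sigma_1\times\dots\times\sigma_j$ such that $\sigma_1,\dots,\sigma_j$ are consecutive disjoint parts of one nested system, listed from the outside. The fibre of $Z_j\to Z_{j-1}$ over an open cell is $X(F')$. Here $F'$ is $F$ cut along the arcs of that cell, with the innermost piece of $J$ as its interval. A cell of dimension at most $k+1$ has at most $j+k$ arcs, so its fibre is $k$-acyclic when the genus is large. Filtering by the skeleta of $Z_{j-1}$, we see inductively that $Z_j$ is $k$-acyclic.

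Take $j=(k+1)\ell$, and let $\mathcal K$ be the barycentric subdivision of the $k$-skeleton of $Z_j$. To a cell $\tau=\sigma_1\times\dots\times\sigma_j$ of dimension $i$ we give the colour $i$. We let $A_\tau$ consist of the outermost arcs of $\sigma_{i\ell+1},\dots,\sigma_{(i+1)\ell}$.
\end{proof}

We write $H_*^\Gamma$ for equivariant homology. Since $\mathcal K$ is $(k-1)$-acyclic, $H_k^\Gamma(\mathcal K)\to H_k(\Gamma)$ is surjective for every subgroup $\Gamma\subset\M(F)$.

\subsection{On the stable cohomology of $\M(N_g)$}\

Put $\zeta_i=\pi_!(e^{2i+1})$ for $i\geq1$. Up to a factor $2$, these are Wahl's classes (see \cite{er}).

\begin{thm}[\cite{w}]\label{wahl}
For every $b\geq0$, the map $\Q[\zeta_1,\zeta_2,\dots]\to H^*(\M(N_g^b))$ is an isomorphism in degrees at most $(g-5)/4$.
\end{thm}

Let $E^r$ be the $r$-th fibre power of $E$. A {\it signed partition} $\mathcal P$ of $\{1,\dots,r\}$ is a partition together with elements $\epsilon_i\in\{1,\iota\}$, given up to multiplying all $\epsilon_i$ of a block by $\iota$. It defines the subbundle of $E^r$ on which $\epsilon_iz_i=\epsilon_jz_j$ whenever $i$ and $j$ lie in one block. Let $[\mathcal P]$ be its cohomology class, for some choice of coorientation. For a block $B$, let $e_B$ be the pullback of $e$ from the factor $\min B$.

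\begin{prop}\label{basis}
Fix $K$ and $r$, and let $g$ be large. In degrees at most $K$, a basis of $H^*(E^r)$ is formed by the classes $\zeta\,[\mathcal P]\prod_{B\in\mathcal P}e_B^{a_B}$, where $\mathcal P$ is a signed partition, $a_B\geq0$ and $\zeta$ is a monomial in the $\zeta_i$.
\end{prop}

\begin{proof}
Stratify $E^r$ by signed partitions, requiring different blocks to have different images in $N_g$. A stratum with $b$ blocks is cooriented and has codimension $2(r-b)$. The tangent planes at the $b$ points define a map from the stratum to $(\mathbb CP^\infty)^b$ with homotopy fibre $B\M(N_g^b)$. By Theorem~\ref{wahl} and the Leray--Hirsch theorem, the cohomology of the stratum is, in the stable range, a polynomial ring on the $\zeta_i$ and the $e_B$. It is concentrated in even degrees. Hence the Gysin sequences of the stratification break into short exact sequences, and the assertion follows.
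\end{proof}

\section{The action of $Q_g$ on the homology of $\I(N_g)$}\label{action}

This section is devoted to the following statement.

\begin{prop}\label{bounded}
For each $k$ there is an integer $r_k$ such that, for all large $g$, the modules $H_k(\J(S))$ and $H^k(\I(N_g))$ are algebraic of size at most $r_k$.
\end{prop}

Given a splitting $S=R\bs P$, we say that $m\in H_k(\J(S))$ is {\it carried by $R$} if it lies in the image of $H_k(\J(R))$. Since $\M(P)$ commutes with $\J(R)$, such a class is fixed by the symplectic group of $H_1(P;\Z)$.

\subsection{Splitting off handles}\

Let $U\subset\Lambda$ be a $\iota$-invariant subgroup. Let $\Delta\subset Q_g$ be a subgroup such that, for each $\delta\in\Delta$, the endomorphism $\delta-1$ is a sum of terms $x_v\otimes y_w$ with $v,w\in U$. Then $\Delta$ fixes $U^\perp\subset\Lambda$ pointwise. We call a splitting {\it admissible} if $U\subset\Lambda_R$. In that case $\Delta$ fixes $H_1(P;\Z)$ and preserves $H_1(\bar R;\Z)$. By \cite{mp,gp}, every element of $\Delta$ is then induced by an element of $\M(R)$. Thus $\Delta$ acts on $H_*(\J(R))$.

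\begin{lem}\label{split}
Fix $k$, $h$ and $s$. Let $g$ be large, and let $U$ have rank at most $s$. Let $\mathcal C$ be a class of $\Q[\Delta]$-modules closed under submodules, quotients, extensions and direct sums. Suppose that $H_q(\J(R))\in\mathcal C$ for all $q<k$ and all admissible splittings of genus at most $(k+1)h$. Let $M_0$ be the span of the classes carried by $R$, over all admissible splittings of genus $h$. Then $H_k(\J(S))/M_0\in\mathcal C$.
\end{lem}

\begin{proof}
Fix a surface $P$ of genus $h$. Let $W$ be the semi-simplicial set whose $j$-simplices are the isotopy classes of $(j+1)$-tuples of disjoint embeddings of $P$ in $S$ as admissible summands, attached in order along $J$. The preimage of $\Delta$ in $\M(S)$ acts on $W$. The stabilizer in $\J(S)$ of a simplex with complement $R$ is $\J(R)$, and each element of $\Delta$ has a representative fixing that simplex. So there is a spectral sequence of $\Delta$-modules
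$$E^1_{j,q}=\bigoplus_{W_j/\J(S)}H_q(\J(R))\ \Longrightarrow\ H^{\J(S)}_{j+q}(W).$$
The terms with $j+q=k$ and $j>0$ lie in $\mathcal C$, and $E^1_{0,k}$ maps into $M_0$. It therefore suffices to show that $H_k^{\J(S)}(W)\to H_k(\J(S))$ is onto. For this we construct a $\J(S)$-equivariant map $\mathcal K\to W$, where $\mathcal K$ is given by Lemma~\ref{colour} with $\ell=2(h+s)+1$.

For a vertex $\tau$, take the subinterval of $J$ spanned by the left ends of $A_\tau$, and the one spanned by the right ends. Let $F_\tau$ be a regular neighbourhood of the union of these two intervals and $A_\tau$. It consists of two disks joined by $\ell$ parallel half-twisted bands. Hence it is orientable of genus $h+s$, with one boundary component.

On the homology of a lift of $F_\tau$, intersection with $U$ imposes at most $s$ linear conditions. Their common kernel contains a unimodular summand of rank $2h$. Realize this summand by an embedding of $P$ in $F_\tau$, attached along the left interval. This embedding is admissible, because $U$ is $\iota$-invariant.

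The stabilizer of $\tau$ acts trivially on $F_\tau$. So we can make these choices on representatives of the $\J(S)$-orbits and extend them equivariantly. For the vertices of a simplex, the surfaces $F_\tau$ are disjoint and their left intervals are ordered by colour. This gives the required map.
\end{proof}

\subsection{Relations for classes carried by $R$}\

In this subsection we fix a splitting $S=R\bs P$ of genus $h$, and a class $m\in H_k(\J(S))$ carried by $R$. The genus of $R$ is assumed to exceed a bound which depends only on $k$.

\begin{lem}\label{frag}
Let $W_0,\dots,W_k$ be mutually orthogonal unimodular summands of $H_1(P;\Z)$. Let $f_i\in Q_g$ preserve $W_i$, and let it fix $H_1(\bar R;\Z)$ and the orthogonal complement of $W_i$ in $H_1(P;\Z)$ pointwise. Then $(f_0-1)\cdots(f_k-1)m=0$.
\end{lem}

\begin{proof}
Define a complex $\mathcal Y$ as follows. Its vertices of colour $i$ are the elements of $\M(S)$ inducing $f_i$. Its simplices are the sets of commuting vertices of different colours. The preimage of the abelian group $\la f_0,\dots,f_k\ra$ acts on $\mathcal Y$ by conjugation.

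Let $\mathcal Y_i$ be the full subcomplex on the colours at most $i$. Then $H_*^{\J(S)}(\mathcal Y_i,\mathcal Y_{i-1})$ is a direct sum over the orbits of vertices $\phi$ of colour $i$. The summand of $\phi$ is the homology of its star in $\mathcal Y_i$ relative to its link, taken equivariantly for the centralizer of $\phi$ in $\J(S)$. Conjugation by $\phi$ is the identity on this star and on this centralizer. So $f_i$ acts trivially on each summand. It follows that $\prod_i(f_i-1)$ kills $H_*^{\J(S)}(\mathcal Y)$.

It remains to construct a $\J(R)$-equivariant map $\mathcal K\to\mathcal Y$, where $\mathcal K$ is given by Lemma~\ref{colour} for the surface $R$ and $\ell=1$. Regard $P$ as a disk with handles, glued to $R$ along $J$. In this disk choose disjoint nested bands $D_0,\dots,D_k$ with both ends on $J$. We may arrange that the handles with homology $W_i$ are exactly those lying in $D_i$. For a vertex $\tau$ of colour $i$, slide the ends of the arc $A_\tau$ to the ends of $D_i$. Let $F_\tau$ be the union of $D_i$ and a neighbourhood of this arc. It is a M\"obius band with handles, and $H_1(F_\tau;\Z)=W_i\oplus\Z c$, where $c$ is the core. The surfaces $F_\tau$ belonging to a simplex are disjoint.

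There is an element $\phi_\tau\in\M(F_\tau)$ which induces $f_i$ on $W_i$ and fixes $c$. Indeed, \cite{mp,gp} applied to the capped surface gives this up to an error $z\mapsto z+2x(z)c$, with $x\in\mathrm{Hom}(W_i,\Z)$. Pushing the crosscap along curves in the handles corrects this error. The group $H_1(N_g;\Z)$ is generated by $W_i$, $c$ and cycles outside $F_\tau$, so $\phi_\tau$ induces $f_i$. The stabilizer of $\tau$ in $\J(R)$ commutes with $\phi_\tau$. Hence the $\phi_\tau$ can be chosen equivariantly, and they define the required map.
\end{proof}

Let $a_1,b_1,\dots,a_h,b_h$ be a symplectic basis of $H_1(P;\Z)$, and put $L=\la a_1,\dots,a_h\ra$. Let $\G$ be the set of elements of $Q_g$ of the form
$$1+\sum_i\nu(a_i,v_i)+\sum_{i,j}c_{ij}\,x_{a_i}\otimes y_{a_j}\qquad(v_i\in\Lambda_R,\ c_{ij}\in\Z).$$
We have $\nu(a_i,v)\nu(a_j,w)=x_v(y_w)\,x_{a_j}\otimes y_{a_i}$. Hence $\G$ is a group, and sending the displayed element to $\sum_i a_i\otimes v_i$ defines a homomorphism $\theta:\G\to L\otimes\Lambda_R$ with central kernel $Z$. The group $\G$ and the map $\theta$ depend on $L$, but not on its basis.

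Represent the $a_i$ by disjoint curves. For $j\leq h$, there is a subsurface $R'\supset R$ of $S$ which is a copy of $R$ with $j$ holes, bounded by $a_1,\dots,a_j$. Pushing the $i$-th hole along a two-sided simple loop is, up to twists about $a_i$, the product of opposite twists about two curves which cobound a pair of pants with $a_i$. By the formula for Dehn twists, this push induces an element of $\G$ with $\theta=\pm a_i\otimes v$. Here $v\in\Lambda_R$ is the class of the lift of the loop.

By a {\it lift} of a simple closed curve we mean the class of a component of its preimage. Thus a one-sided curve has one lift, which is also a lift of the boundary of its M\"obius neighbourhood. Write $\bar R$ as the connected sum of an orientable surface with $N_1$ or $N_2$. This shows that the lifts of the non-separating curves generate $\Lambda_R$. In particular $\theta$ is onto.

\begin{lem}\label{conf}
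Let $h\geq2k+1$, and let $c$ be a non-separating simple closed curve in $R$. Then $m$ is killed by a finite product of factors $\gamma-1$ with $\gamma\in\G$, where each $\gamma$ satisfies $\theta(\gamma)=\pm a_i\otimes v$ for some $i\leq2k+1$ and some lift $v$ of $c$.
\end{lem}

\begin{proof}
All such elements $\gamma$ commute with each other. Call a $\G$-module {\it torsion} if each of its vectors is killed by such a product. Torsion modules are closed under submodules, quotients, extensions and direct sums.

Take $j=2k+1$ holes. The kernel $\Pi$ of the capping map $\M(R')\to\M(R)$ is the fundamental group of the aspherical manifold $C$ of configurations of $j$ ordered framed points in the interior of $R$. It is generated by the pushes above and by the twists about the $a_i$, so it maps into $\G$. By Shapiro's lemma we have a $\G$-equivariant map
$$H_k(\Pi\rtimes\J(R);\Q[\G])\longrightarrow H_k(\J(S)),$$
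and its image contains $m$. By the Hochschild--Serre spectral sequence, it suffices to show that $H_q(\Pi;\Q[\G])$ is torsion for $q\leq k$. This group is $H_q(\widetilde C)$, where $\widetilde C\to C$ is the associated principal $\G$-bundle.

Choose disjoint proper arcs, missing $c$, which cut $R$ into a regular neighbourhood of $c$. Let $\Xi$ be their union, together with $c$ if $c$ is one-sided. The complement of $\Xi$ in the interior of $R$ is a cylinder $S^1\times\mathbb R$. Let $O_i\subset C$ be the open set where the $i$-th point lies in the cylinder and no other point lies on its circle $S^1\times\{t\}$.

Outside $\bigcup_iO_i$, each point lies on $\Xi$ or shares its circle with another point. So the complement of $\bigcup_iO_i$ is a finite union of submanifolds of codimension at least $j/2>k$. By general position, the homology of the preimage of $\bigcup_iO_i$ maps onto $H_q(\widetilde C)$ for $q\leq k$.

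Let $O$ be an intersection of some of these open sets, one of which is $O_i$. Rotating the $i$-th framed point defines a circle action on $O$, and it lifts to a flow on the preimage of $O$. On each component of the preimage, one full turn agrees with a deck transformation $\gamma$ of the kind in the statement. Hence $\gamma-1$ kills the homology of that component. So the preimage of $O$ has torsion homology. By the Mayer--Vietoris spectral sequence, the same holds for the preimage of $\bigcup_iO_i$.
\end{proof}

\begin{lem}\label{unip}
If $h\geq2k+3$, then every element of $\G$ is unipotent on $m$.
\end{lem}

\begin{proof}
We first consider $Z$. It consists of the matrices $(c_{ij})$ which are symmetric modulo $2$. The symmetric ones are symplectic and fix $m$, and the quotient by them is $\bigwedge^2L$. Let $\psi:\bigwedge^2L\to\mathbb C^*$ be a character in the zero set of the annihilator of $m$, and suppose that $\psi\neq1$. We may assume $\psi(a_1\wedge a_2)\neq1$. For any $a,a'\in L$, the character $\psi$ is then non-trivial on one of the four elements $(a+sa_1)\wedge(a'+ta_2)$ with $s,t\in\{0,1\}$. So after a change of basis, $\psi(a_{2i+1}\wedge a_{2i+2})\neq1$ for $0\leq i\leq k$. This contradicts Lemma~\ref{frag}, applied with $W_i$ spanned by the handles $2i+1$ and $2i+2$. By the Nullstellensatz, a power of the augmentation ideal $\mathfrak z$ of $Z$ kills $m$. Since $Z$ is central, this power kills $M=\Q[\G]m$.

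Next consider the cyclic $\Q[L\otimes\Lambda_R]$-module $M/\mathfrak zM$. Let $\psi$ be a character in the zero set of its annihilator, and suppose that $\psi\neq1$. Then $\Lambda_0=\{v\mid\psi(L\otimes v)=1\}$ is a proper subgroup of $\Lambda_R$. We claim that some non-separating curve $c$ has no lift in $\Lambda_0$. Suppose that no one-sided curve has this property. One-sided curves generate $H_1(\bar R;\Z)$, so $v+\iota v\in\Lambda_0$ for all $v$. Some two-sided non-separating curve has a lift $v\notin\Lambda_0$, and then $\iota v\notin\Lambda_0$ as well. This proves the claim.

The lifts of $c$ give two non-trivial characters $\psi(\,\cdot\otimes v)$ of $L$, possibly equal. Compose each with a map of its image onto a cyclic group of prime order, and lift the result to an integral linear form on $L$. Choose the basis of $L$ so that $a_1,\dots,a_{h-2}$ lie in the kernels of both forms. A group is not a union of two proper subgroups, so some $a\in\la a_{h-1},a_h\ra$ has non-trivial image in both cyclic groups. Replace $a_i$ by $a_i+a$ for $i\leq h-2$. Now $\psi(a_i\otimes v)\neq1$ for all $i\leq2k+1$ and all lifts $v$ of $c$. This contradicts Lemma~\ref{conf}.

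Thus $\G$ acts unipotently on $M/\mathfrak zM$. Each $\mathfrak z^iM/\mathfrak z^{i+1}M$ is a quotient of a sum of copies of this module, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{bounded}}\

We divide the proof into three steps.

\smallskip
{\it Step 1. For large $g$, the module $H_k(\J(S))$ is algebraic.}

We use induction on $k$, the case $k=0$ being clear. Let $(v,w)$ be an isotropic pair. Apply Lemma~\ref{split} with $U=\la v,w,\iota v,\iota w\ra$, $\Delta=\la u(v,w)\ra$, $h=2k+3$, and $\mathcal C$ the class of locally unipotent modules. Its hypothesis holds by induction. Let $m$ be carried by $R$, for an admissible splitting of genus $h$. Apply Lemma~\ref{unip} to the Lagrangians $\la a_1,\dots,a_h\ra$ and $\la b_1,\dots,b_h\ra$. It shows that $u(a_1,v)$ and $u(b_1,w)$ are unipotent on $m$. By (\ref{heis}) and Lemma~\ref{heislem}, so is $u(v,w)$. Therefore $u(v,w)$ is locally unipotent on $H_k(\J(S))$.

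The groups $\M(S)$ and $Q_g$ are of type $FP_\infty$ (see \cite{iv} and \cite{bse}). Hence $H_*(\J(S))$ is the homology of a complex of finitely generated free $\Q[Q_g]$-modules. Its homology in degrees below $k$ is finite dimensional, and so is of type $FP_\infty$. Inductively, the modules of cycles are of type $FP_\infty$ up to degree $k$. Thus $H_k(\J(S))$ is a finitely generated module, and Lemma~\ref{alg} applies.

\smallskip
{\it Step 2. The size of $H_k(\J(S))$ is bounded independently of $g$.}

Again we use induction on $k$. Let $r$ bound the sizes in degrees below $k$. Fix an orientable summand $T$ of $S$ of genus $r+1$, and put $D=2r+2$. Let $U$ be the homology of the preimage of $T$. Let $\Delta$ be the level $2$ subgroup of $GL(H_1(T;\Z))$, which is Zariski dense in $SL_D^\pm$. Let $\mathcal C$ be the class of modules whose simple subquotients are all representations of $SL_D^\pm$ of size at most $r$.

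There is an integer $d$, depending only on $k$ and $r$, such that Step~1, Lemma~\ref{frag} and Lemma~\ref{split} with $h=1$ all apply in genus at least $d$. Let $M_0$ be the span of the classes carried by $R$, over all admissible splittings in which $R$ has genus $d$ or $d+1$. Repeated use of Lemma~\ref{split} shows that $H_k(\J(S))/M_0\in\mathcal C$. By Step~1, there is an integer $r'\geq r$ which bounds the sizes of $H_k(\J(N_d^1))$ and $H_k(\J(N_{d+1}^1))$. Hence $H_k(\J(S))$ has size at most $r'$ as a representation of $SL_D^\pm$, for all $g\geq d$.

Let $V$ be an irreducible quotient of $H_k(\J(S))$, with highest weight $\lambda$. Considering extremal weight vectors, we see that any $D$ entries of $\lambda$ form the highest weight of an $SL_D^\pm$-summand of $V$. Therefore $\lambda_1-\lambda_n\leq r'$. It remains to show that all but a bounded number of the entries of $\lambda$ are equal to one even integer.

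Suppose first that $M_0$ maps to zero in $V$, so that $V\in\mathcal C$. Among any $D$ entries of $\lambda$, at least $r+2$ are then equal to one even integer. Let $c$ be such an integer. At most $r$ entries of $\lambda$ differ from $c$. Otherwise $r+1$ of these, together with $r+1$ entries equal to $c$, would give a contradiction.

Suppose next that some class carried by $R$ has non-zero image in $V$, where $S=R\bs P$ and $R$ has genus $d$ or $d+1$. This image has a non-zero component $m'$ in some irreducible $SL^\pm(H_1(P))$-summand $V'$ of $V$. We extend $V'$ to $GL(H_1(P))$. The vector $m'$ is fixed by $Sp(H_1(P))$. Let $\mathbf B$ be the Borel subgroup for the ordered basis $a_1,b_1,a_2,b_2,\dots$. By the Gram--Schmidt process, $\mathbf B\cdot Sp(H_1(P))$ is dense in $GL(H_1(P))$. So a $\mathbf B$-eigenvector in the dual of $V'$ cannot vanish on $m'$. Thus $m'$ has a non-zero component whose weight $\xi$ is a permutation of the highest weight of $V'$.

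Call a pair of handles {\it bad} unless the four corresponding entries of $\xi$ are equal and even. Let $W$ be the homology of a bad pair. Then there is a diagonal matrix $f\in SL^\pm(W)$ with $\xi(f)\neq1$. By Zariski density, the identity of Lemma~\ref{frag} holds for $m'$ and all $f_i\in SL^\pm(W_i)$. Looking at the component of weight $\xi$, we see that there are no $k+1$ disjoint bad pairs. After removing a maximal family of disjoint bad pairs, we find that all but $4k$ entries of $\xi$ are equal to one even integer. The rank of $H_1(P)$ is at least $n-d$. By the interlacing rule for $GL_j\subset GL_{j+1}$, all but $4k+2d$ entries of $\lambda$ are equal to one even integer.

\smallskip
{\it Step 3. The closed surface.}

The vertical unit tangent bundle of $E_\I$ is a classifying space for $\J(S)$. Its Gysin sequence
$$H^{k-2}(E_\I)\longrightarrow H^k(E_\I)\longrightarrow H^k(\J(S))$$
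is $Q_g$-equivariant. By induction on $k$ and Lemma~\ref{alg}, $H^k(E_\I)$ is algebraic of bounded size. It contains $H^k(\I(N_g))$, and the proposition is proved. \qed

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $E_\I^r$ be the pullback of $E^r$ to $B\I(N_g)$. The basis chosen in Section~\ref{basic} gives an isomorphism of $Q_g$-modules
$$H^*(E_\I^r)=H^*(\I(N_g))\otimes H^*(\Sigma)^{\otimes r}.$$

\begin{lem}\label{eta}
Fix $K$, and let $g$ be large. There are invariant classes $\eta_i\in H^{4i}(\I(N_g))$ such that, for every $r\leq K$, the map
$$H^*(E^r)\otimes\Q[\eta_1,\eta_2,\dots]\longrightarrow H^*(E_\I^r)^{Q_g}$$
is an isomorphism in degrees at most $K$.
\end{lem}

\begin{proof}
Let $\mathbf K$ be the product of the spaces $K(\Q,4i+1)$ for $5\leq4i+1\leq K+2$. Theorem~\ref{borel} gives a map $BQ_g\to\mathbf K$ which is an isomorphism on cohomology in degrees at most $K+2$. Let $B'$ be its homotopy fibre. Then $\pi_1(B')=Q_g$.

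Let $V$ be an irreducible algebraic module of bounded size. We claim that $H^j(B';V)=0$ for $0<j\leq K+1$. Otherwise consider the least such $j$ in the Serre spectral sequence over $\mathbf K$. If $V$ is trivial, a non-zero class would either survive to give a new class in $H^j(Q_g)$, or kill a class in $H^{j+1}(\mathbf K)$. If $V$ is non-trivial, it would survive to give a class in $H^j(Q_g;V)$. Theorem~\ref{borel} excludes each of these.

Let $Y_r$ be the homotopy fibre of $E^r\to BQ_g\to\mathbf K$. There is a fibration $E_\I^r\to Y_r\to B'$. By Proposition~\ref{bounded} and the claim, $H^*(Y_r)=H^*(E_\I^r)^{Q_g}$ in degrees at most $K$.

By Theorem~\ref{wahl}, $\M(N_g)$ has no stable cohomology in odd degrees. So $B\M(N_g)\to\mathbf K$ is null-homotopic. A null-homotopy gives compatible equivalences $Y_r\simeq E^r\times\Omega\mathbf K$ for all $r$. We take the $\eta_i$ to be the pullbacks of the polynomial generators of $H^*(\Omega\mathbf K)$ along $B\I(N_g)\to Y_0\to\Omega\mathbf K$. Classes $\eta_i$ of degree greater than $K$ play no role.
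\end{proof}

\begin{lem}\label{span}
Fix $j$ and $r$, and let $g$ be large. The $Q_g$-equivariant maps $H^{\otimes r}\to\A_g^j$ are spanned by the maps
\begin{equation}\label{standard}
v_1\otimes\dots\otimes v_r\longmapsto\zeta\prod_{B\in\mathcal P}\kappa\Bigl(\omega^{a_B}\prod_{i\in B}\epsilon_iv_i\Bigr)
\end{equation}
of degree $j$. Here $\mathcal P$ is a signed partition, $a_B\geq0$, with $a_B\geq2$ if $|B|=1$, and $\zeta$ is a monomial in the $\kappa(\omega^{2i+1})$ with $i\geq1$.
\end{lem}

\begin{proof}
By (R2), the map (\ref{standard}) is well defined up to sign. The space $\A_g^j$ is a quotient of a sum of tensor powers of $H$ with exponents at most $3j$. So for $n>3j+r$, a $Q_g$-equivariant map is $GL_n$-equivariant, and it lifts to these tensor powers.

Put $\Omega=\sum_i(\beta_i\otimes\alpha_i-\alpha_i\otimes\beta_i)$. By the first fundamental theorem for $GL_n$, the equivariant maps are spanned by products of symbols $\kappa$ of the following kind. For each $i$, one argument is $v_i$ or $\iota v_i$. The other arguments are filled in pairs by $\Omega$ or $(1\otimes\iota)\Omega$. Pairings between the $v_i$ are included, since $\la v,w\ra=\kappa(vw)$. We also allow factors $\omega$ inside the symbols, and we remove the pairs one at a time.

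A pair inside a single symbol contributes $-2n\omega$ if it is $\Omega$, and $0$ if it is $(1\otimes\iota)\Omega$. Now let a pair join two different symbols. We have $\iota\omega=-\omega$ and $(\iota\otimes\iota)\Omega=-\Omega$. So after applying (R2) to one of the two symbols, we may assume that the pair is $\Omega$. Then (R3) replaces the product by three products with one pair fewer.

When no pair is left, we use $\kappa(v)=\kappa(\omega v)=0$, $\kappa(\omega)=1$ and $\kappa(\omega^{2i})=0$. The last equality follows from (R2). What remains is of the form (\ref{standard}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $r'\geq\max(3k,r_0,\dots,r_k)$, and apply Lemma~\ref{eta} with $K=k+r'$. Let $r\leq r'$. We work in degrees at most $K$, and regard $H^*(E^r)$ as a subspace of $H^*(E_\I^r)$. Consider the map
$$\Phi_r:\A_g\otimes H^*(\Sigma)^{\otimes r}\longrightarrow H^*(E_\I^r).$$
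By (\ref{expand}), its image is a subring. This subring contains the $\zeta_i$ and the Euler classes of the factors. By (\ref{diag}), it contains the classes of the loci $z_i=z_j$ and $z_i=\iota z_j$. By Proposition~\ref{basis}, it therefore contains $H^*(E^r)$. Since algebraic modules are semisimple, $H^*(E^r)$ lies in the image of the $Q_g$-invariants of the source.

We now count these invariants. Decompose each factor $H^*(\Sigma)$ as $H^0\oplus H\oplus H^2$. Apply Lemma~\ref{span} to the factors equal to $H$, using that $H$ is self-dual. Record a factor $H^0$ as a block with one element and $a_B=0$, and a factor $H^2$ as a block with one element and $a_B=1$. Every block then contributes $2a_B+2(|B|-1)$ to the total degree. So the invariants are spanned by a set which corresponds, degree by degree, to the basis of Proposition~\ref{basis}. Hence this set is a basis, and $\Phi_r$ maps the invariants isomorphically onto $H^*(E^r)$.

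Combine this with Lemma~\ref{eta}, and keep the summand in which all $r$ factors are $H$. We find that
$$\bigl((\A_g\otimes\Q[\eta_1,\eta_2,\dots])^j\otimes H^{\otimes r}\bigr)^{Q_g}\longrightarrow\bigl(H^j(\I(N_g))\otimes H^{\otimes r}\bigr)^{Q_g}$$
is an isomorphism for $j\leq k$ and $r\leq r'$. By Proposition~\ref{bounded}, the kernel and cokernel in degree $j$ of the map in the theorem are algebraic of size at most $r'$. They have no summand in common with $H^{\otimes r}$ for any $r\leq r'$. Hence they are zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
(1) By \cite[Theorem~4.1]{rw2} and \cite{ga}, the ring $H^*(\I(\Sigma))$ is generated in a stable range by classes $\kappa(X)$ defined as in Section~\ref{basic}, and these satisfy (R1) and (R3). Conjugation by $\iota$ sends $\kappa(X)$ to $-\kappa(\iota X)$. So $\A_g$ maps onto the quotient of $H^*(\I(\Sigma))$ by the ideal in question. Since $\iota$ centralizes the lift of $\I(N_g)$, this quotient maps to $H^*(\I(N_g))$. The composite is injective by Theorem~\ref{main}, which gives the assertion.

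(2) We show that $\A_g$ is generated in degree $1$. A monomial of degree $r\geq4$ in the $\alpha_i$ and $\beta_i$ can be written as $\pm vwY$ with $\la v,w\ra=0$. If $r=4$, we can also arrange that $\kappa(Y)=0$. Then (R3) with $X=vw$ expresses $\kappa(vwY)$ as a sum of products of classes of positive degree.

(3) This is the case $r=0$ of Lemma~\ref{eta}.

(4) By Corollary~\ref{cor2} and its proof below, $\kappa(\beta_1\beta_2\beta_3)$ is a non-zero homomorphism $\I(N_g)\to\Q$. Its value on a mapping class is a triple cup product on the mapping torus of the lift. Since $\la\beta_i,\beta_j\ra=0$, any extensions of the $\beta_i$ may be used to compute it. A lift of a separating curve has $\iota$-invariant homology class, so the $\beta_i$ vanish on it. Hence $\beta_1,\beta_2,\beta_3$ are represented by a map $\Sigma\to(S^1)^3$ which is locally constant near the two lifts. This map is unchanged by the lifted twist. It extends to the mapping torus with image of dimension at most $2$, so the triple product vanishes. Thus the homomorphism kills every BSCC map.
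\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The proof of Theorem~\ref{main} shows that the maps (\ref{standard}) form a basis. Split each argument according to $H=H_+\oplus H_-$. By (R2), a block with $t'$ arguments in $H_-$ vanishes unless $a_B+t'$ is odd. This leaves $2^{|B|-1}$ choices of eigenspaces for the block, which is the number of its signings. Hence the equivariant maps $H_+^{\otimes s}\otimes H_-^{\otimes t}\to\A_g$ have a basis consisting of the maps (\ref{standard}) with all $\epsilon_i=1$ which satisfy this parity condition.

Restrict to the subspace of traceless tensors. The maps which vanish on it are spanned by the basis elements containing a block $\kappa(v_iv_j)$. The remaining basis elements, multiplied by monomials in the $\eta_i$, are permuted by $\mathfrak S_s\times\mathfrak S_t$ in the same way as the multilinear monomials of $\mathcal F$, including signs. For $n\geq s+t$, the traceless tensors decompose as the sum of the $V_{\lambda,\mu}$ with $|\lambda|=s$ and $|\mu|=t$, each tensored with the corresponding irreducible module of $\mathfrak S_s\times\mathfrak S_t$ \cite{ko}. The formula for the multiplicities follows from Schur--Weyl duality. Finally,
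\begin{align*}
\mathcal F^1&=\textstyle(\bigwedge^2A\otimes B)\oplus\bigwedge^3B,\\
\mathcal F^2&=\textstyle\bigwedge^2\mathcal F^1\oplus(\bigwedge^3A\otimes B)\oplus(A\otimes\bigwedge^3B)\oplus\bigwedge^2A\oplus\bigwedge^2B,
\end{align*}
and decomposing these gives the two displayed formulas.
\end{proof}

\appendix
\section{}\label{app}

We prove here the two statements which were used in Lemma~\ref{colour} and in Step~1 of the proof of Proposition~\ref{bounded}.

\begin{lem}\label{nested}
For each $k$, the complex $X(F)$ is $k$-connected when the genus of $F$ is large.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=-1$ being clear. By Wahl's theorem, a simplicial map $S^k\to X(F)$ extends to a simplicial map $D^{k+1}\to X_0(F)$. Call a simplex of $D^{k+1}$ {\it bad} if, in its image, the leftmost end and the rightmost end belong to different arcs. If there is no bad simplex, the image lies in $X(F)$.

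Let $\sigma$ be a bad simplex of maximal dimension $j$. Then $j\geq1$, and the link of $\sigma$ is a sphere $S^{k-j}$. By maximality, the link maps to nested systems whose arcs enclose all ends of the arcs of $\sigma$. These systems form the complex $X(F')$, where $F'$ is $F$ cut along the arcs of $\sigma$. The interval of $F'$ consists of the two outer pieces of $J$ together with the rest of that boundary circle of $F$. The genus of $F'$ is smaller than that of $F$ by at most $2(k+2)$. By induction, the map on the link extends to $D^{k-j+1}\to X(F')$. Replace the star of $\sigma$ by $\partial\sigma*D^{k-j+1}$. This removes $\sigma$ and creates no new bad simplex. After finitely many such steps no bad simplex remains.
\end{proof}

\begin{lem}\label{heislem}
Let $f,f',u$ be automorphisms of a $\Q$-vector space such that $ff'=uf'f$ and $u$ commutes with $f$ and $f'$. If $f$ and $f'$ are unipotent on a vector $m$, then so is $u$.
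\end{lem}

\begin{proof}
Let $(f-1)^Dm=(f'-1)^Dm=0$. Then $(f-u^j)^D$ kills $f'^{\,j}m$, and $m$ is a linear combination of $f'm,\dots,f'^{\,D}m$. So $m$ is killed both by $\prod_{j=1}^D(f-u^j)^D$ and by $(f-1)^D$. Hence it is killed by a power of $\prod_{j=1}^D(1-u^j)$.

After extending scalars to $\mathbb C$, we may therefore assume that $m$ is a generalized eigenvector of $u$, with eigenvalue $z$. Then $f'^{\,j}m$ is a generalized eigenvector of $f$ with eigenvalue $z^j$. Expand the relation $(f'-1)^Dm=0$, separate it into generalized eigenspaces of $f$, and multiply each part by its eigenvalue. This gives $(zf'-1)^Dm=0$. If $z\neq1$, the polynomials $(t-1)^D$ and $(zt-1)^D$ are coprime, and so $m=0$.
\end{proof}

\end{document}
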